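# The angle conditions of convex pentagons which tile the plane, without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rao's proof that only 15 types of convex pentagons tile the plane uses two computer searches. The first produces 371 angle conditions, and the second tests them. We replace everything before the second search by a proof that can be checked by hand. We do not replace the second search, so this is a partial simplification and not a new proof of the whole theorem.

## 1. Introduction

Which convex pentagons tile the plane by congruent copies, reflections allowed? Reinhardt found five types in 1918. Ten more are due to Kershner, James, Rice, Stein, and Mann, McLoud-Mann and Von Derau (see [3]). Bagina [1] and Sugimoto [5] settled the case of edge-to-edge tilings. In 2017, Rao [4] showed that the fifteen types are all there is.

Rao's proof has three steps. He passes to a tiling in which each kind of vertex has positive density. A recursive program, which solves linear programs, then finds the 371 possible systems of angle conditions. Hales reproduced this computation independently (see [6]). Finally, a backtracking program tries to build a tiling for each system.

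We give short, self-contained replacements for the first two steps. Up to permutation of the corners, the 371 systems form only 51 families, and a few linear forms with small coefficients suffice to find them. **We have no replacement for the third step.** To reach the fifteen types we quote Rao's backtracking computation, in Section 4 and nowhere else.

The notion of a good set, the counting of corners behind it, and the idea of branching on a linear form are Rao's. What is new is the choice of forms and of cases that makes the enumeration short, and a compactness argument without densities. Starting from vertices of degree three is classical, and underlies [1, 5]. Similar counting is used by Luk and Yan [2] on the sphere, and by Yang and Wang [7] for triangles.

Section 2 produces a tiling whose vertex types form a good set. Section 3 determines the good sets. Section 4 matches them with Rao's list and states what is left to the computer.

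## 2. Good tilings

Fix a convex pentagon $\mathcal P$. Its angles, in degrees, form a vector $\alpha\in(0,180)^5$ of sum $540$. In a tiling, each tile comes with a fixed isometry from $\mathcal P$, which labels its corners.

A *vertex* is a point $z$ which is a corner of some tile. Let $\kappa(z)\in\mathbb N^5$ count the corners of each label at $z$. Either $\kappa(z)\cdot\alpha=360$, or $z$ lies inside a side of one tile and $\kappa(z)\cdot\alpha=180$. In the second case $z$ is a *half vertex*. The *type* of $z$ is $\kappa(z)$ in the first case and $2\kappa(z)$ in the second. Every type $v$ satisfies $v\cdot\alpha=360$, so there are finitely many types.

**Good sets.** A *weight* is a vector $u\in\mathbb R^5$, and its *mean* is $\bar u=\frac23\sum_i u_i$. A vector $v$ is *light* if $u\cdot v<\bar u$, and *heavy* if $u\cdot v>\bar u$. A set $W\subset\mathbb N^5$ is *good* if every weight with a heavy vector in $W$ also has a light vector in $W$. Changing $u$ to $-u$ gives the converse implication.

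For vectors with $v\cdot\alpha=360$, replacing $u$ by $u-\bar u\alpha/360$ does not change $u\cdot v-\bar u$. So it suffices to consider weights of mean $0$, which is the definition in [4].

**Lemma 1.** *If $\mathcal P$ tiles the plane, then it has a tiling whose set of types is good.*

*Proof.* Choose a tiling $\mathcal T$ for which the linear span $E$ of the types has least dimension. Suppose its set of types is not good. Then there is a $u$ with $\sum u_i=0$ such that $u\cdot\kappa(z)\ge0$ at every vertex, with strict inequality at some vertices. Call these vertices *bad*.

Add up $u\cdot\kappa(z)$ over the vertices in a square of side $R$. A tile inside the square contributes $\sum u_i=0$, and $O(R)$ tiles meet its boundary. As there are finitely many types, the square contains $O(R)$ bad vertices. For fixed $r$, it contains on the order of $R^2$ disjoint discs of radius $r$. Hence some translate $\mathcal T_r$ of $\mathcal T$ has no bad vertex within distance $r$ of the origin.

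Number the tiles of $\mathcal T_r$ by increasing distance from the origin. By comparison of areas, the number of tiles meeting a disc of radius $\rho$ lies between two bounds which depend only on $\rho$ and tend to infinity with it. So along some sequence $r\to\infty$, the isometry of the $k$-th tile converges for every $k$, and the limits form a tiling $\mathcal T'$ of the plane.

Let $z$ be a vertex of $\mathcal T'$, and take a small closed disc around $z$ containing no other vertex. For large $r$, the corners of $\mathcal T_r$ in this disc are exactly those which converge to $z$. Thus $\kappa(z)$ is a sum of vectors $\kappa(z')$ over vertices $z'$ of $\mathcal T_r$ which are not bad. All types of $\mathcal T'$ therefore lie in $E\cap u^\perp$, a proper subspace of $E$. This contradicts the choice of $\mathcal T$. ∎

**Families.** The *family* of a set $W\subset\mathbb N^5$ is the affine space
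$$A=\Big\{x\in\mathbb R^5:\ \sum x_i=540,\ \ v\cdot x=360\text{ for all }v\in W\Big\}.$$
The family of a tiling is that of its set of types. It contains $\alpha$.

## 3. Determination of all good sets

We write $[u]$ for the multiple of $u$ whose coordinates add up to $540$.

**Theorem 2.** *Let $W$ be a nonempty good set whose family $A$ meets $(0,180)^5$. Up to a permutation of the coordinates, $A$ is one of the 51 spaces of Tables 1 and 2.*

The last column of each table gives the corresponding rows of Rao's list. It plays no part in the proof.

**Table 1.** Families of positive dimension, with parameters $x,y,s,t$.

| | Angles | Rows of [4] |
|---|---|---|
| $S$ | $x,\ y,\ 360-x-y,\ t,\ 180-t$ | 1, 2 |
| $P_1$ | $180-s,\ 2s,\ 180-t,\ 2t,\ 180-s-t$ | 11, 12, 14, 15, 17, 23, 25, 27 |
| $P_2$ | $x,\ y,\ 360-x-y,\ 60,\ 120$ | 3, 4 |
| $P_3$ | $x,\ y,\ 360-x-y,\ 90,\ 90$ | 5, 6 |
| $P_4$ | $x,\ x,\ 360-2x,\ t,\ 180-t$ | 7, 9, 16, 26 |
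| $P_5$ | $2t,\ x,\ 360-2t-x,\ t,\ 180-t$ | 8, 10, 13, 18, 21, 24 |
| $P_6$ | $t,\ x,\ 360-t-x,\ t,\ 180-t$ | 19, 20, 22, 28 |
| $L_1$ | $120,\ 120,\ 120+t,\ 120-2t,\ 60+t$ | 32, 34, 35, 44–46 |
| $L_2$ | $120+t,\ 120-2t,\ 120-2t,\ 120+4t,\ 60-t$ | 74, 76, 81, 83, 90, 92 |
| $L_3$ | $150-t,\ 60+2t,\ 150+t,\ 60-2t,\ 120$ | 47–49, 51, 55–58 |
| $L_4$ | $120+2t,\ 120-4t,\ 180-3t,\ 6t,\ 120-t$ | 82, 84, 86, 91, 93, 102, 104, 105, 109, 110, 118, 120 |
| $L_5$ | $180-t,\ 2t,\ 180-2t,\ 4t,\ 180-3t$ | 85, 87, 97, 98, 100, 101, 106, 108, 114, 115, 117, 119 |
| $L_6$ | $180-t,\ 2t,\ 180-t,\ 2t,\ 180-2t$ | 73, 77, 79, 99 |
| $L_7$ | $180-t,\ 2t,\ 3t,\ 360-6t,\ 2t$ | 75, 78, 88, 89, 103, 112 |
| $L_8$ | $180-t,\ 2t,\ 90+t,\ 180-2t,\ 90$ | 65–72 |
| $L_9$ | $t,\ t,\ 360-2t,\ 60,\ 120$ | 41–43, 50, 53, 54 |
| $L_{10}$ | $t,\ 240-t,\ 120,\ 60,\ 120$ | 30, 33, 36, 38 |
| $L_{11}$ | $t,\ 300-t,\ 60,\ 60,\ 120$ | 37, 39, 40, 52 |
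| $L_{12}$ | $2t,\ 180-t,\ 180-t,\ t,\ 180-t$ | 80, 94 |
| $L_{13}$ | $2t,\ 360-3t,\ t,\ t,\ 180-t$ | 95, 96, 107, 111, 113, 116 |
| $L_{14}$ | $t,\ 270-t,\ 90,\ 90,\ 90$ | 59, 60 |
| $L_{15}$ | $120,\ 120,\ 120,\ t,\ 180-t$ | 29, 31 |
| $L_{16}$ | $t,\ t,\ 360-2t,\ 90,\ 90$ | 61–64 |

**Table 2.** Families of dimension $0$.

| | Angles | Rows of [4] |
|---|---|---|
| $Q_1$ | [2,2,2,2,1] | 121 |
| $Q_2$ | [4,4,4,3,3] | 122, 129 |
| $Q_3$ | [3,3,2,2,2] | 264, 265 |
| $Q_4$ | [4,4,3,2,2] | 314–317 |
| $Q_5$ | [5,4,4,3,2] | 123, 124, 130, 138, 140, 143 |
| $Q_6$ | [5,5,4,2,2] | 139, 141, 142, 232 |
| $Q_7$ | [6,5,4,4,2] | 318–323 |
| $Q_8$ | [7,6,5,4,2] | 266–269, 274, 275, 284–287, 300, 308 |
| $Q_9$ | [8,7,6,4,2] | 145–148, 150, 151, 165, 166, 168, 170, 225, 233 |
| $Q_{10}$ | [8,7,6,5,4] | 292–299, 304–306, 313 |
| $Q_{11}$ | [12,10,9,8,6] | 198, 199, 201, 202, 204, 205, 226, 227, 235, 237, 246, 250 |
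| $Q_{12}$ | [7,6,6,4,4] | 125, 126, 144, 149 |
| $Q_{13}$ | [8,6,6,5,2] | 127, 128, 135, 164, 167, 169 |
| $Q_{14}$ | [9,8,8,6,5] | 131, 132, 136, 171, 174, 179 |
| $Q_{15}$ | [11,10,10,8,6] | 133, 134, 137, 194, 197, 206 |
| $Q_{16}$ | [11,9,8,6,2] | 172, 173, 175, 177, 182, 186, 190–193, 240, 261 |
| $Q_{17}$ | [13,12,10,6,4] | 195, 196, 200, 203, 207–212, 236, 256 |
| $Q_{18}$ | [14,11,10,8,2] | 213–218, 228, 229, 238, 239, 245, 253 |
| $Q_{19}$ | [18,17,14,8,6] | 219–224, 230, 231, 243, 244, 252, 260 |
| $Q_{20}$ | [10,9,7,6,4] | 272, 273, 277, 278, 280, 282, 288–291, 303, 309 |
| $Q_{21}$ | [10,8,7,6,2] | 324–335 |
| $Q_{22}$ | [11,10,8,6,4] | 336, 337, 343, 345, 346, 350, 351, 356, 362, 364, 367, 369 |
| $Q_{23}$ | [14,13,10,8,6] | 338, 339, 344, 348, 349, 357, 358, 360, 363, 365, 368, 371 |
| $Q_{24}$ | [12,11,10,8,7] | 270, 271, 276, 279, 281, 283, 301, 302, 307, 310–312 |
| $Q_{25}$ | [14,13,12,10,8] | 340–342, 347, 352–355, 359, 361, 366, 370 |
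| $Q_{26}$ | [14,12,11,9,8] | 152, 153, 156–159, 180, 181, 184, 188, 234, 258 |
| $Q_{27}$ | [18,16,15,12,11] | 176, 178, 183, 185, 187, 189, 241, 242, 247, 254, 262, 263 |
| $Q_{28}$ | [20,18,17,14,12] | 154, 155, 160–163, 248, 249, 251, 255, 257, 259 |

**Words and relations.** In this section, $\alpha=(a,b,c,d,e)$ is a generic point of $A\cap(0,180)^5$: every rational affine equation satisfied by $\alpha$ holds on all of $A$. Such a point exists, because countably many proper affine subspaces cannot cover a nonempty open subset of $A$.

A letter denotes both a corner and its angle. We write elements of $\mathbb N^5$ as *words*, so that $a^2b=(2,1,0,0,0)$. The *degree* of a word $v$ is its number of letters, and $v_a$ is its exponent of $a$. A *relation* is a word with $v\cdot\alpha=360$. Relations have degree at least $3$, and $A$ is the family of the set of all relations.

This set is good. Indeed, if $u$ has mean $0$ and no light relation, then $u$ vanishes on $W$. Hence $\alpha+u\in A$, and $u$ vanishes on all relations. Our main tool is therefore the following alternative.

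> For each weight $u$, either all relations have weight $\bar u$, or there are both a light relation and a heavy relation.

In the first case we call $u$ *neutral*. When $\bar u\neq0$, this means that $[u]\in A$. If the coordinates of $u$ are small positive integers, there are very few light words.

An *arrow* is a relation $x^2y$, where $x$ and $y$ are distinct corners, its *tail* and its *head*. Two arrows are *disjoint* if they involve four corners. A *triple* is a relation $xyz$ with three distinct corners. Theorem 2 follows from the next three propositions.

**Proposition 3.** *If there is no triple and no pair of disjoint arrows, then $A$ is $Q_{26}$, $Q_{27}$ or $Q_{28}$.*

*Proof.* We first note:

(∗) If $w\ge0$ and $\sum w_i<1$, then some relation $v$ of degree $3$ has $w\cdot v<1$.

Indeed, $w+(1,1,1,1,1)$ has mean less than $4$, so it gives some relation a weight less than $4$.

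Here the relations of degree $3$ are arrows and cubes $x^3$. At most two angles equal $120$, as there is no triple. If one angle of an arrow is $120$, so is the other. If $d=e=120$, every arrow meets $d^2e$ and so uses only $d$ and $e$. Putting $\frac13$ on each of these corners contradicts (∗). Thus at most one angle is $120$, and it belongs to no arrow.

There are two arrows with different tails. Otherwise we contradict (∗) by putting $\frac12$ on the common tail and $\frac13$ on the angle $120$, when these exist. Arrows with different tails have different heads, since $x^2z$ and $y^2z$ give the triple $xyz$. As our two arrows meet, we may call them $a^2b$ and $b^2c$. (The pair $a^2b,b^2a$ would give $a=120$.) So
$$(a,b,c)=(120-t,\ 120+2t,\ 120-4t),\qquad t\ne0.$$

Neither $a^2c$ nor $c^2a$ is a relation, so every arrow contains $b$, and every arrow other than $a^2b$ has tail $b$. Put $\frac14$ on $a$ and $\frac12$ on $b$. Then (∗) provides a cube, say $e^3$, and $d=60+3t$.

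The relations of degree $3$ are $a^2b$, $b^2c$, $e^3$ and possibly $b^2d$. For $u=(13,16,10,10,14)$ they all have weight $42=\bar u$. They are light for $(1,1,1,1,1)$, so some relation has degree at least $4$. No word of such degree has $u$-weight $42$. So $u$ is not neutral and has a light relation, which must be $c^4$, $c^3d$, $c^2d^2$, $cd^3$ or $d^4$.

These give $t=\frac{15}2,\frac{20}3,0,12,10$ respectively. The value $0$ is excluded, and $12$ gives the triple $bde$. The other three give $Q_{27}$, $Q_{28}$ and $Q_{26}$. ∎

**Proposition 4.** *If there are two disjoint arrows, then $A$ is in the tables.*

*Proof.* Let the arrows be $a^2b$ and $c^2d$. Then $A\subseteq P_1$, and $bde^2$ is also a relation. We work up to the symmetry $(a,b)\leftrightarrow(c,d)$. The weight $n(v)=v_a+v_c+v_e$ has mean $2$, and equals $2$ on these three relations.

Consider $u=(3,2,3,2,2)$, of mean $8$. Suppose first that it is neutral. Then $A$ is $P_1$, or the point $[u]$, which is $Q_3$, or a line. In the last case there is a fourth relation, and goodness lets us choose one with $n\ge2$. Its $u$-weight is $8$, so up to symmetry it is one of the following:

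- $a^2d$, $abc$ or $b^2e^2$, which give $b=d$ and the line $L_6$;
- $a^2e$ or $de^3$, which give $b=e$ and the line $L_7$;
- $ace$ or $e^4$, which give $e=90$ and the line $L_8$.

Suppose now that $u$ has a light relation. It has degree $3$ and $v_a+v_c\le1$. The words $abe$ and $be^2$ would give $d=0$. Up to symmetry, the others are as follows.

| Relation | Line containing $A$ |
|---|---|
| $ab^2,\ b^3$ | $L_1$ |
| $b^2d,\ abd$ | $L_2$ |
| $bde,\ e^3$ | $L_3$ |
| $ae^2,\ b^2e$ | $L_4$ |
| $ade$ | $L_5$ |
| $ad^2$ | $K=(120+4t,\ 120-8t,\ 120+t,\ 120-2t,\ 60+5t)$ |

For $abd$ we apply the symmetry. For $b^2e$ we rename $(a,b,e)$ as $(e,a,b)$.

It remains to find the points of these six lines which can be $A$, and to exclude $A=K$. On each of the first four lines we choose a weight $u$ with $[u]$ on the line. If $u$ is neutral, $A$ is the line or the point $[u]$. Otherwise a light relation fixes $t$. We list every light word that is a relation for some $t$ in the stated range, followed by that $t$ and the resulting point.

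*The lines $L_1$ and $L_2$.* Take $u=(2,2,2,2,1)$, so that $[u]$ is $Q_1$, at $t=0$. The light words of degree at least $3$ are $xye$, $xe^2$, $xe^3$ with $x,y\in\{a,b,c,d\}$, and $e^3,e^4,e^5$.

On $L_1$ we have $-30<t<60$, and we may replace $b$ by $a$. The solutions are
$$d^2e\ (-20,Q_{13});\quad e^5\ (12,Q_{15});\quad ce^3\ (15,Q_{14});$$
$$c^2e,\,ae^3\ (20,Q_{12});\quad ace,\,e^4\ (30,Q_5);\quad ce^2\ (40,Q_{13}).$$
On $L_2$ we have $-30<t<15$, and we may replace $c$ by $b$. The solutions are
$$b^2e,\,be^3,\,e^5\ (-12,Q_4);\quad d^2e\ (\tfrac{60}7,Q_7).$$

*The line $L_3$.* By symmetry, $0\le t<30$. Take $u=(5,2,5,2,4)$, so that $[u]$ is $Q_6$, at $t=0$. The angle sum of a light relation is below $360$ at $t=0$, hence above $360$ at $t=30$. That is,
$$2(v_a+v_b+v_e)+3v_c\ge7.\tag{1}$$
The words of weight at most $11$ satisfying (1) are
$$b^3c\ (\tfrac{30}7,Q_{19});\quad b^5,\,ab^3\ (6,Q_{17});\quad bce,\,b^2cd,\,b^3e,\,b^4d\ (10,Q_9);$$
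$$b^4\ (15,Q_{16});\quad b^2c\ (18,Q_{18}).$$

*The line $L_4$.* Here $0<t<30$. Take $u=(4,2,4,2,3)$, so that $[u]$ is $Q_4$, at $t=12$. Light words have weight at most $9$. If $t<12$, the angle sum of a light relation exceeds $360$ at $t=0$, which is again (1). The solutions are
$$b^2c\ (\tfrac{60}{11},Q_{21});\quad bce,\,b^4\ (\tfrac{15}2,Q_8);\quad b^3e\ (\tfrac{120}{13},Q_{22}).$$
If $t>12$, the angle sum exceeds $360$ at $t=30$, so $2v_a+2v_d+v_c+v_e\ge5$. The solutions are
$$d^3e\ (\tfrac{240}{17},Q_{23});\quad d^4\ (15,Q_{20});\quad ade,\,ad^2,\,bd^2e,\,bd^3\ (\tfrac{120}7,Q_7);$$
$$cd^2,\,d^3\ (20,Q_{13});\quad d^2e\ (\tfrac{240}{11},Q_{21}).$$

*The line $L_5$.* Here $0<t<45$. The angle sum of a word is $180n+\sigma t$, where the integer $\sigma$ is even if $n=0$. If $n$ is neutral, then $A=L_5$. Otherwise a relation with $n\ge3$ gives $e\le120$, that is, $t\ge20$. A relation with $n\le1$ shows that $180/t$ is an integer. Its possible values $5,6,7,8,9$ give $Q_4,Q_5,Q_7,Q_8,Q_9$.

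*The line $K$.* Here $-\frac{15}2<t<15$. For the weight $(7,4,6,6,4)$, of mean $18$, the relation $ad^2$ is heavy. So there is a light relation. It is either a word of degree $4$ in $b,e$, or a word of degree $3$ which contains $b$ or $e$ and has $v_a\le1$. None of these holds on all of $K$. Those of degree $3$ without $e$, and $b^2e^2$, give $t=0$ and $Q_1$. The other solutions are
$$b^2e\ (-\tfrac{60}{11},Q_{21});\quad b^3e\ (\tfrac{60}{19},Q_{25});\quad b^4\ (\tfrac{15}4,Q_{24});\quad ace,\,e^4\ (6,Q_{10});$$
$$ade,\,c^2e,\,ae^2,\,be^3\ (\tfrac{60}7,Q_7);\quad ce^2\ (\tfrac{120}{11},Q_{21});\quad e^3\ (12,Q_{18}).$$
This completes the six lines. ∎

**Proposition 5.** *If there is a triple but no pair of disjoint arrows, then $A$ is in the tables.*

*Proof.* Let the triple be $abc$, so that $d+e=180$. We may permute $a,b,c$ and exchange $d,e$. We distinguish four cases, assuming in each that the earlier ones fail:

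1. one of $d,e$ is $120$;
2. one of $a,b,c$ is twice one of $d,e$;
3. one of $a,b,c$ equals one of $d,e$;
4. none of these holds.

No relation of degree $3$ contains $de$. Hence a relation of degree $3$ with $v_d+v_e\ge2$ puts us in Case 1 or Case 2.

**Case 1: $d=60$ and $e=120$.** Use the weight $(2,2,2,1,2)$, of mean $6$.

Suppose it is neutral. Replacing each $d^2$ by $e$ turns every relation into a word of degree $3$ in $a,b,c,e$. Apart from $abc$ and $e^3$, such a word says that two of $a,b,c$ are equal, or that one of them is $120$. Any two different conditions of this kind give $a=b=c$. So $A$ is $P_2$, $L_9$, $L_{10}$ or $Q_1$.

Otherwise there is a light relation. The words $xd^2$, $xd^3$ and $d^5$ have angle sum below $360$. So this relation is $xyd$ with $x+y=300$ and $x,y\in\{a,b,c\}$. We may thus assume that $c=60$ or $a=150$.

Let $c=60$. If $a=b$, the arrows $a^2c$ and $b^2d$ are disjoint, so we may assume $150<a<180$. A relation cannot contain $a^2$, since the remainder would be less than $60$. It cannot contain one $a$ and no $b$, since $60$ does not divide $a$. Thus $v_a\le v_b$ in every relation. Goodness gives $v_a=v_b$ throughout, and $A=L_{11}$.

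Let $a=150$, so that $a^2d$ is an arrow and $b+c=210$. Assume $b\ge c$. The values $b=120$ and $b=150$ would give the arrows $b^2e$ and $b^2c$, both disjoint from $a^2d$. Consider a relation with $v_b\ge v_c$ and $v_b\ge1$.

- If it contains $c$, remove $bc$, leaving a sum of $150$. No further $b$ fits, because $150-b$ is nonzero and smaller than every angle. Hence there is no further $c$, and the relation is $abc$.
- If it has no $c$, then $360-v_b\,b$ is a sum of terms $60,120,150$. This forces $b\in\{105,120,150\}$. So $b=c=105$ and the relation is $ab^2$.

If $b>c$, no relation has $v_b>v_c$, so none has $v_c>v_b$. If $b=c$, the two letters play the same role. Either way, the only possible relations containing $b$ or $c$ are $abc$, $ab^2$ and $ac^2$. Then $2v_a-v_b-v_c$, of mean $0$, is never negative and is positive on $a^2d$. This contradicts goodness.

**Case 2: $a=2d$.** Here $d<90<e$, $d\ne60$ and $b+c=2e$. The word $ae^2$ is an arrow. Assume $b\ge c$. We use two weights of mean $2$,
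$$n=v_b+v_c+v_e,\qquad m=2v_b+v_e.$$
To *reduce* a relation, replace each $a$ by $d^2$, and as many pairs $bc$ as possible by $e^2$. This preserves $n$ and $m$.

Suppose that $b=c$, or that $v_b=v_c$ in all relations. Then each relation reads $ne+id=360$ with $i\ge0$. We have $n\le2$, because $e\neq120$ and $4e>3e+d>360$. Hence always $n=i=2$, and $A$ is $L_{12}$ or $P_5$.

Otherwise $e<b<e+d$, and some relation has $v_b>v_c$. Any such relation reduces to $b^ke^jd^i$ with $k\ge1$ and $k+j\le3$.

- If $k+j=3$, then $i=0$. The word $be^2$ is excluded, since it gives $a=b$ and hence an arrow $a^2c$ disjoint from it.
- If $k+j=2$, then $k(b-e)=(2-i)d$. This leaves only $b^2d$, which is disjoint from $ae^2$.

Thus every relation with $v_b>v_c$ reduces to
$$b^3,\qquad b^2e\qquad\text{or}\qquad bd^i.\tag{2}$$
In particular $n$ is not neutral, so there are relations with $n\le1$ and with $n\ge3$.

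Suppose $d<60$. Then $e>120$, so only $bd^i$ can occur in (2), and it has $m=2$. Every other reduced relation is $c^ke^jd^i$, with $m=j\le2$. So $m$ is neutral, and a relation with $n\ge3$ reduces to $c^ke^2d^i$ with $k\ge1$. This says that $kc+id=2d$. As $c>2e-180>d$, we get $c=2d=a$. The arrows $a^2b$ and $ce^2$ are then disjoint, a contradiction.

So $60<d<90$. If $c=d$, then $A\subseteq L_{13}$, where the angle sum of a word is $180m$ plus an integer multiple of $d$. If $m$ is neutral, then $A=L_{13}$. If not, a relation with $m\le1$ shows that $360/d$ is an integer. Then $d=72$, which is $Q_4$.

Finally let $c\ne d$. Then $bd^i$ is not a relation: its angle sum is too small for $i\le2$ and too large for $i\ge4$, while $bd^3$ together with the relation $bcd^2$ would give $c=d$. By (2), $b^3$ or $b^2e$ is a relation. So $c=240-2d$ or $c=270-\frac52d$, and in both cases $c+4d>360$.

Since also $b\neq d$, the same argument shows that $cd^i$ is not a relation. Nor is $ed^i$, because $2<180/d<3$. A relation with $n\le1$ must therefore reduce to $d^i$. Hence $d=72$, and we obtain $Q_{11}$ or $Q_{10}$.

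**Case 3: $c=e$.** The weight $(3,3,2,2,2)$ is neutral. Indeed, a light relation would have degree $3$ and, after replacing $c$ by $e$, would have $v_d+v_e\ge2$. So each relation is $a^2x$, $b^2x$ or $abx$ with $x\in\{c,d,e\}$, or a word of degree $4$ in $c,d,e$.

By goodness applied to $v_a-v_b$, a relation $a^2x$ exists if and only if a relation $b^2y$ does. These two arrows must meet, so they have the same head and $a=b$. But then $a^2c$ and $b^2e$ are disjoint arrows. Hence neither exists. Each remaining relation either follows from $c=e=180-d$ and $a+b+c=360$, or is equivalent to $d=90$. So $A$ is $P_6$ or $L_{14}$.

**Case 4.** A relation of degree $3$ containing $d$ or $e$ must now be $x^2d$ or $x^2e$, with $x\in\{a,b,c\}$. Suppose there is one, say $a^2e$. Then $b^2c$, $bc^2$, $b^2d$ and $c^2d$ are excluded, being disjoint from it. The words $b^2e$ and $c^2e$ are excluded too, since they give $abe$ or $ace$, and hence Case 3.

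For the weight $(2,1,1,1,1)$, the relation $a^2e$ is heavy. So some relation of degree $3$ avoids $a$, and we may assume it is $b^3$. For the weight $(3,3,2,2,2)$, the relation $b^3$ is heavy. So some relation of degree $3$ has $v_a+v_b\le1$, and it must be $c^3$ or $ac^2$. Both give $a=b=c=120$, and then $e=120$, a contradiction.

Hence no relation of degree $3$ contains $d$ or $e$, and the weight $(4,4,4,3,3)$ has no light relation. Every relation is then of degree $3$ in $a,b,c$, or of degree $4$ in $d,e$.

If a cube such as $a^3$ occurs, the weight $2v_a-v_b-v_c$ provides a relation of degree $3$ in $b,c$, which forces $a=b=c$. Every other relation, apart from $abc$ and $d^2e^2$, says that two of $a,b,c$ are equal or that $d=e$. So $A$ is $S$, $P_4$ or $L_{15}$ if $d\ne e$, and $P_3$, $L_{16}$ or $Q_2$ if $d=e$. ∎

## 4. From the 51 families to the 15 types

By Lemma 1 and Theorem 2, a convex pentagon which tiles the plane has a tiling whose family is in our tables. Up to this point we have used neither a computer nor an outside result.

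**Cyclic orders.** Five corners have 12 cyclic orders up to reversal. The symmetries of a family reduce this number to:

- 8 for $P_1$, $L_3$ and $L_8$, whose symmetry is a double transposition;
- 6 when there is just one pair of interchangeable corners;
- 4 when there are two disjoint such pairs;
- 2 when three corners are interchangeable, and 1 when four are.

This gives $2$, $26$, $92$ and $251$ cases in dimensions $3$, $2$, $1$ and $0$, so $371$ in all. Substitution shows that each row of [4] defines a permuted copy of the family beside which it is listed. The rows are inequivalent under rotation and reflection, and each family has as many rows as cyclic orders. So our cases are exactly Rao's.

**Edge-to-edge families.** Bagina [1] and Sugimoto [5] proved that a convex pentagon with an edge-to-edge tiling is of Type 1, 2, 4, 5, 6, 7, 8 or 9. (Sugimoto's proof uses a computer.) With Theorem 2, this gives part of the classification independently of both of Rao's programs.

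**Corollary 6.** *Suppose a convex pentagon tiles the plane and no two of its angles add up to $180$. Then it is of Type 7, 8 or 9, or its angles are those of one of*
$$Q_{13},\ Q_{14},\ Q_{16},\ Q_{18},\ Q_{20},\ Q_{21},\ Q_{24},\ Q_{26},\ Q_{27}.$$

*Proof.* Besides these nine, the families without two supplementary angles are $P_1,L_1,L_3,L_4,L_7$ and
$$Q_{12},\ Q_{15},\ Q_{17},\ Q_{19},\ Q_{22},\ Q_{23},\ Q_{25},\ Q_{28}.$$
For each of these eight points, let the entries in Table 2 add up to $3N$, so that $N$ represents $180$. Then $N$ is odd, exactly one entry $k$ is odd, and $N-k$ is positive and smaller than every entry. So no word has angle sum $180$ at that point.

Each of $P_1,L_1,L_3,L_4,L_7$ contains a permuted copy of $Q_{12}$, $Q_{17}$ or $Q_{22}$. A half vertex $z$ satisfies $\kappa(z)\cdot x=180$ for all $x$ in the family of the tiling. A tiling with one of these thirteen families therefore has no half vertex, and is edge-to-edge. Types 1, 2, 4, 5 and 6 all have two supplementary angles, so only Types 7, 8 and 9 remain. ∎

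**What is left to the computer.** The thirteen edge-to-edge families account for 122 rows. In 90 other rows, those struck out in [4], two adjacent angles are supplementary, which is Type 1. For the remaining 159 rows we rely on the following result, which we have neither reproved nor recomputed.

**Theorem 7** (Rao [4, Section 4], by computer). *Label the corners of a convex pentagon in cyclic order. If it has a tiling whose family is defined by one of the 371 rows, then it is of one of the Types 1 to 15.*

Rao sets up this search for a tiling of positive density. The backtracking itself uses only the family and the words whose angle sum is $360$ throughout it, so it applies equally to the tiling of Lemma 1.

**Result.** Lemma 1, Theorem 2 and Theorem 7 together show that every convex pentagon which tiles the plane belongs to one of the fifteen known types. The first two are proved above and replace Sections 2 and 3 of [4], including the first computer search. A simple proof of the third is still missing.
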